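# The average element order of non-solvable finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $o(G)$ be the average order of the elements of a finite group $G$. Herzog, Longobardi and Maj proved that $o(G)<o(A_5)$ forces $G$ to be solvable. We determine all non-solvable groups with $o(G)\le o(L_2(7))$. They are $A_6$, $S_5$, $L_2(7)$ and one infinite family starting with $A_5$, whose average orders increase to $121/30$. We also prove that, for every $G$, the non-abelian composition factors have order at most exponential in $o(G)$ and the non-solvable length is at most logarithmic in $o(G)$. Both rates of growth are best possible.

## 1. Introduction.

All groups in this paper are finite. For a non-empty subset $Y$ of a group, put
$$o(Y)=\frac1{|Y|}\sum_{x\in Y}|x|,$$
where $|x|$ is the order of $x$.

Answering a question of Khukhro, Moretó and Zarrin [15], Herzog, Longobardi and Maj [10] showed that every non-solvable group other than $A_5$ satisfies $o(G)>o(A_5)=\frac{211}{60}$. Later work treated solvable groups of small average order [18], [23], [27], the equation $o(G)=o(A_5)$ [11], [24], and the analogous problem for the harmonic mean [8], [19]. As far as we know, the non-solvable groups with $o(G)$ above $\frac{211}{60}$ have not been described in any range.

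Let $U$ be the natural module $\mathbb F_4^2$ for $SL_2(4)\simeq A_5$, and put
$$W_n=U^n\rtimes SL_2(4)\qquad(n\ge0).$$
Thus $W_0\simeq A_5$. We prove three theorems. The first contains the theorem of [10].

**Theorem A.** *A non-solvable group $G$ satisfies*
$$o(G)\le o(L_2(7))=\frac{715}{168}=4.2559\ldots$$
*if and only if it is isomorphic to $A_6$, $S_5$, $L_2(7)$ or $W_n$ for some $n\ge0$.*

By Lemma 1.1 below, the non-solvable groups with $o(G)\le4$ are therefore exactly

| $G$ | $A_5$ | $W_1$ | $A_6$ | $S_5$ |
|---|---|---|---|---|
| $o(G)$ | $\frac{211}{60}$ | $\frac{3751}{960}$ | $\frac{1411}{360}$ | $\frac{471}{120}$ |

Moreover, $\frac{121}{30}$ is the least limit point of the average orders of non-solvable groups. It is the largest number $b$ such that, for each $a<b$, the condition $o(G)\le a$ implies solvability with only finitely many exceptions.

The second theorem applies to all values of $o(G)$. Consider the normal series of $G$ in which each factor is solvable or is a direct product of non-abelian simple groups. The *non-solvable length* $\lambda(G)$ is the least number of non-solvable factors in such a series [16].

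**Theorem B.** *There are absolute constants $c,\delta>0$ such that the following statements hold for every non-solvable group $G$.*

1. *$o(G)\ge c\log|S|$ for every non-abelian composition factor $S$ of $G$.*
2. *$o(G)\ge o(A_5)\,(1+\delta)^{\lambda(G)-1}$.*

The number of non-abelian composition factors cannot be bounded, since $o(A_5^n)\le30$. The third theorem shows that both parts of Theorem B have the correct order of growth.

**Theorem C.** *The following statements hold.*

1. *For every power $f\ge2$ of $2$, there is a group $G$ with a composition factor $S\simeq L_2(2^f)$ and with $o(G)\le24f+1<9\log_2|S|$.*
2. *For every $n\ge1$, there is a group $G$ with $\lambda(G)=n$ and $o(G)\le30^n$.*

One might expect that $o(G)<o(L_2(p))$ implies $p$-solvability for every prime $p\ge5$. The theorems settle this.

**Corollary D.** *If $p$ is a prime and $o(G)<c\log p$, then $G$ is $p$-solvable. The condition $o(G)<o(L_2(p))$ implies $p$-solvability for $p=5$ and $p=7$, but there are infinitely many primes $p$ for which it does not.*

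We do not determine the best values of $c$ and $\delta$, nor the exact threshold for $p$-solvability when $p\ge11$. The proofs use the classification of finite simple groups.

The closest earlier results to Theorem B concern word maps. A theorem of Larsen and Shalev [17] implies that $|S|$ is bounded by some function of $o(G)$; the new point in Theorem B(1) is the optimal rate. Bounds for $\lambda(G)$ are known in terms of a law of $G$ [5], and in terms of certain probabilistic identities [1].

For Theorem C(1) we construct a bounded-exponent variant of Wall's secretive $p$-groups [25], which were first applied to average orders in [15]. This variant was prompted by the recent groups of Yankovskiy [26], which have exponent $8$ although almost all their elements satisfy $x^4=1$. It rests on the same cancellation along the orbits of a translation.

We use the following notation. Simple groups are non-abelian, $k(S)$ is the class number of $S$, and $\varphi$ is Euler's function. By a *coset of a simple group* $S$ we mean a coset $Y$ of $S$ in $\operatorname{Aut}(S)$. Its order in $\operatorname{Out}(S)$ is $e(Y)$, and $\rho_n(Y)$ is the proportion of $x\in Y$ with $x^n=1$. We put
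$$\mu(S)=\min_Y o(Y),\qquad c_0=\frac{715}{168}.$$
Random elements are uniformly distributed, and the constants implied by $\gg$ and $\ll$ are absolute.

Sections 2 and 3 contain known results and general lemmas. Section 4 treats almost simple groups with $o(G)\le c_0$, and Section 5 gives estimates for the cosets of all simple groups. The $2$-groups are constructed in Section 6, and the main results are proved in Section 7. We end this section by computing $o(W_n)$.

**Lemma 1.1.** *We have $o(W_n)=(242-30\cdot4^{-n}-16^{-n})/60$.*

*Proof.* The $20$ elements of order $3$ and the $24$ elements of order $5$ in $A_5$ act fixed-point-freely on $U^n$. Their cosets therefore consist of elements of order $3$ and $5$, respectively. Each of the $15$ involutions centralizes $4^n$ vectors, so its coset has average order $4-2\cdot4^{-n}$. Finally, $o(U^n)=2-16^{-n}$. ∎

## 2. Some known results.

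**Proposition 2.1.** *Let $G$ be a group.*

1. *If $1\ne N\trianglelefteq G$, then $o(G/N)<o(G)$.*
2. *If $G$ is non-solvable, then $o(G)\ge\frac{211}{60}$.*
3. *If $G$ is non-solvable, then no automorphism inverts more than $\frac4{15}|G|$ elements.*
4. *If $G$ is non-solvable, then $x^3=1$ has at most $\frac7{20}|G|$ solutions in $G$.*

*Proof.* See [10, Lemma 3.1 and Theorem B], [20, Corollary 3.2] and [2, Lemma 2.16]. ∎

**Proposition 2.2.** *Suppose that $G/O_2(G)\simeq SL_2(4)$ and that an element of order $3$ acts fixed-point-freely on $O_2(G)$. Then $O_2(G)$ is elementary abelian and is a direct sum of natural modules.*

*Proof.* See [12, Theorem 8.2]. ∎

Our source for groups of Lie type is [6]. The Tits group is counted among the sporadic groups. The *rank* $\ell$ is that of the ambient algebraic group. The parameter $q=p^f$ is the usual one, as in $U_n(q)$, ${}^3D_4(q)$ and ${}^2B_2(q)$.

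We call $S$ *special* if it is $B_2(2^f)$, $G_2(3^f)$, $F_4(2^f)$, or a Suzuki or Ree group. In this case $\operatorname{Aut}(S)=S\langle\tau\rangle$, where $\tau$ is induced by the exceptional isogeny and $\tau^2$ is the $p$-th power field automorphism. In the other cases, every coset of $S$ contains a product of a diagonal, a field and a graph automorphism [6, Theorem 2.5.1]. Such products, and the powers of $\tau$, will be called *standard*.

**Proposition 2.3.** *Let $S$ be a simple group of Lie type. If $S$ is not a Suzuki or Ree group, then*
$$k(S)\le\min\{15.2,\ 1+30/q\}\,q^\ell.$$
*For $L_3(q)$ and $U_3(q)$ we have $k(S)\le q^2+q+2$. For ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$, the class numbers are $q+3$, $q+8$ and $q^2+4q+17$. Also $k(A_n)<k(S_n)$ for $n\ge4$.*

*Proof.* See [4, Corollary 1.2 and Sections 2 and 4] and [22]. ∎

**Proposition 2.4.** *Let $\theta$ be an automorphism of $\mathbb F_q$ of order $e$, with fixed field $\mathbb F_{q_0}$. Let $Y$ be a coset of $L_n(q)$ contained in $PGL_n(q)\theta$. Then there is a coset $Y_0$ of $L_n(q_0)$ in $PGL_n(q_0)$ such that, for random $x\in Y$ and $y\in Y_0$, the numbers $|x|$ and $e|y|$ have the same distribution. The same holds for $Y=PGL_n(q)\theta$ and $Y_0=PGL_n(q_0)$.*

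*Proof.* Raising to a power prime to the group order, we may assume that $\theta$ is the $q_0$-th power map. Shintani's correspondence ([21]; see also [4, Section 2]) matches the $GL_n(q)$-classes in $GL_n(q)\theta$ with the classes of $GL_n(q_0)$. It preserves centralizer orders, and if $g\theta$ corresponds to $y$, then $(g\theta)^e$ is conjugate to $y$. In particular, $\det y$ is the norm of $\det g$. By Hilbert's Theorem 90, the cosets of $SL_n(q)$ in $GL_n(q)\theta$ with a given norm are conjugate. Both statements follow. ∎

## 3. Some preliminary results.

In this section $S$ is a simple group and $Y$ is a coset of $S$.

**Lemma 3.1.** *We have $\mu(S)\ge3$. If $e(Y)=3$, then $o(Y)>4.4$.*

*Proof.* The order of each element of $Y$ is a multiple of $e(Y)$. If $e(Y)=1$, apply Proposition 2.1(2).

Let $e(Y)=2$. If $x\in Y$ is an involution and $s\in S$, then $xs$ is an involution exactly when $x$ inverts $s$. Hence $\rho_2(Y)\le\frac4{15}$ and $o(Y)\ge4-\frac8{15}$.

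Let $e(Y)=3$. Proposition 2.1(4), applied to $S\cup Y\cup Y^{-1}$, gives $2\rho_3(Y)\le\frac{21}{20}$. Hence $o(Y)\ge6-3\rho_3(Y)>4.4$. ∎

**Lemma 3.2.** *Let $N\simeq S^n$ be a minimal normal subgroup of $G$, and let $g\in G$. Suppose that a simple factor $T$ of $N$ lies in a cycle of length $t$ under $g$. For $x\in gN$, let $x_T$ be the automorphism of $T$ induced by $x^t$.*

1. *$t|x_T|$ divides $|x|$, and if $x$ is random in $gN$, then $x_T$ is random in a coset of $T$.*
2. *$o(G)\ge\mu(S)$, and if $n\ge2$, then $o(G)\ge\frac92$.*

*Proof.* (1) Since $t$ divides $|x|$, we have $|x|=t|x^t|$. For $s\in T$,
$$(sx)^t=s\cdot(xsx^{-1})\cdots(x^{t-1}sx^{1-t})\cdot x^t,$$
and the middle factors centralize $T$. Thus $(sx)_T=s\,x_T$, which proves (1).

(2) By (1), $o(gN)\ge t\mu(S)$. If $n\ge2$, then at least half of the cosets $gN$ have a cycle of length $t\ge2$. Hence $o(G)\ge\frac32\mu(S)\ge\frac92$. ∎

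**Lemma 3.3.** *Put $\eta(S)=(k(S)/|S|)^{1/2}$. Then $\rho_2(Y)\le\eta(S)$ and $\rho_4(Y)^2\le k(S)\eta(S)$.*

*Proof.* Let $n(y)$ be the number of $x\in Y$ with $x^2=y$. For $s\in S$, the equation $(xs)^2=x^2$ is equivalent to $s^x=s^{-1}$. Therefore
$$\sum_yn(y)^2\le\sum_{s\in S}|C_S(s)|=k(S)|S|.$$
The term $y=1$ gives the first inequality. Applied to the coset $Y^2$, that inequality shows that $Y^2$ contains at most $\eta(S)|S|$ elements $y$ with $y^2=1$. Summing $n(y)$ over these elements and using the Cauchy–Schwarz inequality gives the second. ∎

The next lemma is a second moment argument of the kind used for derangements in [7].

**Lemma 3.4.** *Let $\langle S,Y\rangle$ act on a set $\Omega$. Suppose that $S$ is transitive on $\Omega$ and has at most $R$ orbits on $\Omega\times\Omega$. Let $Y_\omega$ be the set of elements of $Y$ fixing $\omega\in\Omega$. If $E\subseteq Y$ is invariant under conjugation by $S$ and $|E\cap Y_\omega|=\beta|Y_\omega|$, then $|E|\ge\beta^2|Y|/R$.*

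*Proof.* Let $\pi(x)$ be the number of fixed points of $x$. Then $\sum_{x\in E}\pi(x)=|\Omega|\,\beta\,|Y_\omega|=\beta|S|$. The set of elements of $Y$ fixing a given pair of points is empty or is a coset of its stabilizer in $S$. Hence $\sum_{x\in Y}\pi(x)^2\le R|S|$. Now apply the Cauchy–Schwarz inequality. ∎

**Lemma 3.5.** *Suppose that $S\le GL_d(\overline{\mathbb F}_p)$, and let $r\ne p$ be a prime. If some element of $Y$ centralizes an element of order $r$ of $S$, then at least $|Y|/(2\,d!^2)$ elements of $Y$ have order divisible by $r$.*

*Proof.* We may assume that $r\nmid e(Y)$. Among the $r$-subgroups of $S$ centralized by some element of $Y$, choose $P$ of largest order. Let $y\in Y$ centralize $P$. The $r$-part of $y$ lies in $S$, so we may assume that $y$ is an $r'$-element.

Fix $1\ne u\in P$, and put $C=C_S(u)$ and $X=C\langle y\rangle$. Let $n_u\ge1$ be the number of $r'$-elements in $Cy$. We claim that $n_u\ge|C|/|P|$.

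First, $|C|_{r'}$ divides $n_u$. This is a case of P. Hall's extension [9] of Frobenius' theorem, and we recall a proof. Let $\chi$ be the function on $X$ equal to $|C|_r=|X|_r$ on $r'$-elements and to $0$ elsewhere. By Brauer's characterization of characters, $\chi$ is a generalized character. Hence the rational number
$$\frac{n_u}{|C|_{r'}}=\sum_{\xi\in\operatorname{Irr}(X/C)}\xi(y)\langle\chi,\xi\rangle$$
is an algebraic integer.

Secondly, $n_u$ is a sum of orbit lengths $|C:C_C(v)|$ with $v\in Y$, and $|C_C(v)|_r\le|P|$. Thus $(n_u)_r\ge|C|_r/|P|$, and the claim follows.

Consequently, at least $|S:C|\,n_u\ge|S|/|P|$ elements of $Y$ have $r$-part $S$-conjugate to $u$.

The nilpotent $p'$-group $P$ is monomial, so it has a diagonalizable subgroup of index at most $d!$. A class of $S$ meets this subgroup in at most $d!$ elements. Therefore at least $\max\{2,|P|/d!^2\}$ classes of $S$ meet $P$, and at least half of them are non-trivial. Summing over these classes proves the lemma. ∎

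## 4. Almost simple groups of small average order.

Here $S$ is again a simple group. The data on individual groups come from the Atlas [3].

**Lemma 4.1.** *If $S$ is not isomorphic to $U_3(3)$ or to any $L_2(q)$, then $3k(S)^3\le|S|$.*

*Proof.* For $A_n$ with $n\ge9$, the assertion follows from $k(S_9)=30$ and $k(S_{n+1})\le2k(S_n)$. For the Suzuki and Ree groups, and for $L_3(q)$ and $U_3(q)$ with $q\ge5$, it follows from the explicit formulas in Proposition 2.3.

Let $S$ be another group of Lie type, with $\dim$ the dimension of its algebraic group. Then $|S|>q^{\dim}/(2d)$, where $d\le q+1$ is the order of the group of outer diagonal automorphisms. Put $D=\dim-3\ell$. By Proposition 2.3, it suffices that
$$q^D\ge6d\,\min\{15.2,\ 1+30/q\}^3.$$
Here $D=\ell(\ell-1)$ in type $A_\ell$, $D=2\ell(\ell-1)$ in types $B_\ell$ and $C_\ell$, $D=8$ in type $G_2$, and $D\ge16$ otherwise. The inequality holds if $D\ge16$, if $D=12$ and $q\ge3$, if $D\in\{6,8\}$ and $q\ge4$, and if $D=4$ and $q\ge7$.

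There remain the sporadic groups and
$$A_7,\ A_8,\ L_3(3),\ L_3(4),\ U_3(4),\ L_4(3),\ U_4(2),\ U_4(3),\ L_5(2),\ U_5(2),\ S_4(4),\ S_4(5),\ S_6(2),\ G_2(3).$$
The class numbers of the listed groups are $9$, $14$, $12$, $10$, $22$, $29$, $20$, $20$, $27$, $47$, $27$, $34$, $30$, $23$. For these and for the sporadic groups, the inequality is read off from [3]. ∎

Let $\mathcal E$ consist of $A_9$, $A_{10}$, $J_2$, $U_4(3)$, $S_6(2)$, $O_8^+(2)$ and the simple groups of order at most $175000$ other than the groups $L_2(q)$. The latter are
$$A_7,\ A_8,\ L_3(3),\ L_3(4),\ U_3(3),\ U_3(4),\ U_3(5),\ U_4(2),\ Sz(8),\ M_{11},\ M_{12}.$$

**Lemma 4.2.** *If $S\notin\mathcal E$ and $S$ is not a group $L_2(q)$, then $S$ has a cyclic Sylow subgroup of order at least $11$.*

*Proof.* For alternating and sporadic groups, take the largest prime divisor of $|S|$.

Let $S$ be of Lie type, and let $\Phi_m$ be the cyclotomic factor of largest index in its order polynomial. Then $m\ge3$, and $\Phi_m$ occurs once. If $r$ is a primitive prime divisor of $p^{fm}-1$, then $r\equiv1\pmod{fm}$, and a Sylow $r$-subgroup of $S$ is cyclic of order $\Phi_{fm}(p)_r$ (see [6, Theorem 4.10.2]).

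By Zsigmondy's theorem, we are done unless $fm\in\{3,4,6\}$ and $\Phi_{fm}(p)$ divides $21$ or $10$. In that case $q^m\in\{2^3,2^4,3^4,2^6,3^6,5^6\}$. Outside $\mathcal E$, this leaves $L_4(3)$, $L_3(9)$, $L_3(25)$, $U_4(5)$, $L_6(2)$, and the groups $L_6(q)$, $S_6(q)$, $O_7(q)$, $O_8^+(q)$, $G_2(q)$ with $q\in\{3,5\}$. Each of them has a non-trivial cyclic Sylow $r$-subgroup for some $r\in\{11,13,31\}$. ∎

**Lemma 4.3.** *If $S$ is not $A_5$, $A_6$ or $L_2(7)$, then $o(S)>c_0$.*

*Proof.* We have $o(L_2(8))=\frac{3319}{504}$ and $o(L_2(11))=\frac{3741}{660}$, so we exclude these two groups. Put $\Delta=|S|^{-1}\sum_{|x|>4}(|x|-4)$. By Proposition 2.1(4) and Lemma 3.3,
$$o(S)\ge4-2\rho_2(S)-\rho_3(S)+\Delta\ge3.65-2\eta(S)+\Delta.$$

Suppose first that $S\in\mathcal E$ or $S\simeq L_2(q)$ with $q\ge13$. Then $\eta(S)<\frac18$. Moreover, $S$ has two classes of elements $x$ with $C_S(x)=\langle x\rangle$ and $|x|\ge7$. In $L_2(q)$, take elements of order $(q+1)/(2,q-1)$. In the groups of $\mathcal E$, take the following orders:

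- $7$ for $A_7$, $A_8$, $L_3(4)$, $U_3(3)$, $U_3(5)$, $U_4(3)$;
- $9$ for $A_9$, $U_4(2)$, and $11$ for $M_{11}$, $M_{12}$;
- $13$ for $L_3(3)$, $U_3(4)$, $Sz(8)$, and $15$ for $J_2$, $O_8^+(2)$;
- $21$ for $A_{10}$, and $9$ and $15$ for $S_6(2)$.

Each such class contributes $1-4/|x|\ge\frac37$ to $\Delta$. Hence $o(S)>3.4+\frac67>c_0$.

In the remaining cases $|S|>175000$, so Lemma 4.1 gives $\eta(S)\le3^{-1/6}|S|^{-1/3}<0.015$. By Lemma 4.2, $S$ has a cyclic Sylow $r$-subgroup $\langle u\rangle$ with $|u|\ge11$. Its centralizer is the direct product of $\langle u\rangle$ and an $r'$-group. Thus $|S|/|u|$ elements of $S$ have $r$-part conjugate to $u$, and $\Delta\ge\frac7{11}$. Hence $o(S)>3.62+\frac7{11}>c_0$. ∎

**Lemma 4.4.** *Let $Y\ne S$ be a coset of $S$. If $S\simeq L_2(q)$ with $q\ge7$, then $o(Y)\ge\frac{31}6$. If $S$ is not a group $L_2(q)$, then $o(Y)>c_0$.*

*Proof.* Let $S=L_2(q)$. If $Y\subseteq PGL_2(q)$, then $Y$ contains the generators of the cyclic subgroups of orders $q\pm1$. They form $\frac12\varphi(q\pm1)$ classes of $PGL_2(q)$, each contributing $2$ to $o(Y)$. Thus $o(Y)\ge\varphi(q-1)+\varphi(q+1)\ge6$.

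Otherwise, Proposition 2.4 gives $o(Y)=e\,o(Y_0)$ with $e\ge2$. If $q_0=2$, then $e\ge3$ and $o(Y_0)=o(S_3)=\frac{13}6$. If $q_0=3$, then $o(Y_0)$ is $\frac{31}{12}$ or $3$. If $q_0\ge4$, then $o(Y_0)\ge3$ by Lemma 3.1. In each case $o(Y)\ge\frac{31}6$.

Now suppose that $S$ is not a group $L_2(q)$. We claim that $\rho_2(Y)+\rho_4(Y)<0.87$. For $U_3(3)$, which has order $6048$ and $14$ classes, Lemma 3.3 gives $\rho_2<0.0482$ and $\rho_4<0.821$. For the other groups $|S|\ge2520$, and Lemmas 3.3 and 4.1 give $\rho_2<0.062$ and $\rho_4\le3^{-1/4}<0.76$. This proves the claim.

If $e(Y)=2$, then $o(Y)\ge6-2\rho_2-2\rho_4>4.26$. If $e(Y)=4$, then $o(Y)\ge8-4\rho_4>4.5$. The case $e(Y)=3$ is covered by Lemma 3.1, and the case $e(Y)\ge5$ is clear. ∎

**Theorem 4.5.** *An almost simple group $G$ with $o(G)\le c_0$ is isomorphic to $A_5$, $S_5$, $A_6$ or $L_2(7)$.*

*Proof.* By Lemmas 4.3 and 4.4, the socle is $A_5$, $A_6$ or $L_2(7)$, and in the last case $G=L_2(7)$. If $G$ properly contains its socle $A_6\simeq L_2(9)$, then $o(G)\ge\frac12\left(\frac{1411}{360}+\frac{31}6\right)>c_0$. ∎

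## 5. Cosets of arbitrary simple groups.

The first lemma reduces questions about classical groups of large rank to semilinear groups.

**Lemma 5.1.** *Let $S$ be a classical simple group of rank $\ell\ge10$, whose natural module is defined over $\mathbb F_{\tilde q}$, where $\tilde q\in\{q,q^2\}$. Let $3\le n\le\frac\ell2-2$, and let $Y$ be a coset of $S$. Then there is an action as in Lemma 3.4 with $R=(n+1)^4$, and a map $x\mapsto\bar x$ from $Y_\omega$ to $P\Gamma L_n(\tilde q)$, with the following properties. The order $|\bar x|$ divides $|x|$, and if $x$ is random in $Y_\omega$, then $\bar x$ is random in a coset of $PGL_n(\tilde q)$.*

*Proof.* Suppose first that $S$ is not linear. In characteristic $2$ we regard type $B_\ell$ as type $C_\ell$. The Witt index is at least $n+2$, and all automorphisms are induced by semilinear similarities. Let $\Omega$ be the set of totally singular $n$-spaces.

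By the Bruhat decomposition, the $S$-orbits on $\Omega\times\Omega$ correspond to the orbits of the Weyl group on pairs $(A,B)$ of signed $n$-subsets. At most two orbits have given values of $|A\cap B|$ and $|A\cap-B|$. Hence there are at most $2(n+1)^2$ orbits.

Let $\bar x$ be the collineation induced by $x$ on the subspace $\omega$. The group $S_\omega$ induces $PGL(\omega)$, as one sees inside a totally singular $(n+1)$-space containing $\omega$. This proves the lemma in this case.

If $S$ is linear, let $\Omega$ be the set of flags $\omega=(V_1<V_2)$ with $\dim V_1=\operatorname{codim}V_2=n$. The orbits on pairs correspond to $3\times3$ matrices of non-negative integers with row and column sums $(n,\ \ell+1-2n,\ n)$. Such a matrix is determined by its four corner entries, so there are at most $(n+1)^4$ orbits.

If $Y$ consists of collineations, let $\bar x$ be induced by $x$ on $V_1$, and argue as before. If $Y$ consists of correlations, let $\bar x$ be induced by $x^2$ on $V_1$. These maps lie in one coset of $PGL(V_1)$. Let $M$ be the subgroup of $S_\omega$ fixing every subspace that contains $V_2$. Then $M$ induces $PGL(V_1)$, whereas $xMx^{-1}$ fixes every subspace of $V_1$. Hence, for $s\in M$, the element $(sx)^2=s(xsx^{-1})x^2$ induces on $V_1$ the same collineation as $sx^2$. So $\bar x$ is uniformly distributed. ∎

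**Lemma 5.2.** *If $S$ is of Lie type and of rank at most $9$, then $\mu(S)\gg\log q$.*

*Proof.* Let $Y=S\alpha$ with $\alpha$ standard. Let $B=PT$ be the standard Borel subgroup, with $P=O_p(B)$ and $T$ the Cartan subgroup. The action on the conjugates of $B$ satisfies the hypothesis of Lemma 3.4, with $R$ at most the order of the Weyl group, and $Y_\omega=B\alpha$. It therefore suffices to prove that half of the elements of $B\alpha$ have order at least $\frac12\log q$. We work modulo $P$.

We define $b\in\{1,2\}$ and homomorphisms $h,j:\mathbb F_q^*\to T$.

- If $S$ is a Suzuki or Ree group, then $\alpha$ is a field automorphism and acts on $T$ as a power of $t\mapsto t^p$. Let $b=1$, and let $h=j$ be any embedding.
- If $S$ is another special group and $\alpha$ is an odd power of $\tau$, let $b=2$. Let $h$ be a simple coroot, and put $j(s)=h(s)^\alpha h(s)$. Since $\alpha$ moves the image of $h$ to that of a different simple coroot, $j$ is injective.
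- In all other cases, let $b=1$, and let $h=j$ be the coroot of the highest root.

In each case $|\ker j|\le2$, and $j(s)^{\alpha^b}=j(s^\theta)$ for some $\theta\in\operatorname{Aut}(\mathbb F_q)$. Also $(xh(s))^b=x^bj(s)$ for all $x\in T\alpha$.

Let $e=|\theta|$ and $q=q_0^e$, and let $N$ be the norm from $\mathbb F_q$ to $\mathbb F_{q_0}$. Fix $x\in T\alpha$, and put $y=xh(s)$ with $s$ random. Then
$$y^{be}=x^{be}j(N(s)).$$
So $y^{be}$ is random in $x^{be}D$, where $D=j(\mathbb F_{q_0}^*)$. The group $D$ is cyclic of order at least $(q_0-1)/2$, and it is centralized by $x^b$.

At most $m$ elements of $x^{be}D$ have order dividing $m$. Hence at most $t^2$ of them have order at most $t$. Taking $t=\frac12\sqrt{q_0-1}$, we see that $|y^{be}|>t$ with probability at least $\frac12$.

Finally, $\theta$ has order $e$ on $\mathbb F_q^*/\{\pm1\}$, so $e$ divides $|y^b|$. With probability at least $\frac12$, therefore,
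$$|y|\ge e\,|y^{be}|>\tfrac e2\sqrt{q_0-1}\ge\tfrac12\log q.$$
Averaging over $x$ completes the proof. ∎

**Theorem 5.3.** *There is an absolute constant $c>0$ such that $\mu(S)\ge c\log|S|$ for every simple group $S$.*

*Proof.* We may ignore finitely many groups.

Let $S=A_n$ with $n$ large. Choose primes $a<b$ in $(\frac n3,\frac{2n}5)$. The cycle types $(a,b,n-a-b)$ and $(a,b,n-a-b-1,1)$ have opposite parities, and a permutation of either type generates its own centralizer in $S_n$. So each pair $(a,b)$ contributes $2$ to the average order of each of the two cosets. By the prime number theorem, $\mu(A_n)\gg n^2/\log^2n\gg\log|A_n|$.

If $S$ is of Lie type, then $\log|S|\ll\ell^2\log q$. By Lemma 5.2, we may assume that $\ell\ge10$. Apply Lemma 5.1 with $n=\lfloor\ell/2\rfloor-2$. Suppose that $\bar x$ lies in $PGL_n(\tilde q)\theta$, and put
$$e=|\theta|,\qquad\tilde q=q_0^e,\qquad M=\frac{q_0^n-1}{q_0-1}.$$
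The generators of Singer subgroups form a proportion $\varphi(M)/(nM)$ of $PGL_n(q_0)$. By Proposition 2.4, at least this proportion of $Y_\omega$ has order at least $eM$. Lemma 3.4 and the estimate $\varphi(M)\gg M^{3/4}$ now give
$$o(Y)\ge\frac{e\,\varphi(M)^2}{n^2(n+1)^4M}\gg\frac{e\,q_0^{(n-1)/2}}{n^6}\gg\frac{2^{n/2}}{n^6}\,e\,q_0\gg\ell^2\log q.$$
This proves the theorem. ∎

For the trivial coset, the next theorem follows from [14]. We need one prime that works for all cosets.

**Theorem 5.4.** *There is an absolute constant $\delta>0$ with the following property. For every simple group $S$ there is a prime $r$ such that, in every coset $Y$ of $S$, at least $\delta|Y|$ elements have order divisible by $r$.*

*Proof.* If $S$ is alternating or sporadic, take $r=2$. Since $\operatorname{Out}(S)$ is a $2$-group, only $Y=S$ needs attention, and finitely many groups may be ignored. For $n\ge6$, the group $A_n$ is $4$-transitive. So a random element has on average $\frac12$ two-cycles and $\frac18$ pairs of two-cycles. It therefore has a two-cycle with probability at least $\frac38$.

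Let $S$ be of Lie type and of rank at most $9$. The adjoint module has dimension at most $248$. By Lemma 3.5, it suffices to find a prime $r\ne p$ such that every coset contains an element centralizing an element of order $r$ of $S$.

If $S$ is special, then $C_S(\tau)$ is ${}^2B_2(2)$, ${}^2G_2(3)$ or ${}^2F_4(2)$, and we take $r=5$, $7$ or $5$, respectively. Otherwise, the standard automorphisms normalize the subgroup $L\simeq SL_2(q)$ or $L_2(q)$ associated with the highest root. Take $r=2$ if $p$ is odd, and $r=3$ if $p=2$. Then $L$ has exactly one class of elements of order $r$. So, for $\alpha$ standard, some element of $L\alpha$ centralizes one of them, as required.

Finally, let $\ell\ge10$, and apply Lemma 5.1 with $n=3$. Let $r$ be the prime just chosen for $L_3(\tilde q)$. The element $\bar x$ is random in a union of cosets of $L_3(\tilde q)$, so $r$ divides $|\bar x|$ with probability bounded away from $0$. Lemma 3.4, with $R=4^4$, completes the proof. ∎

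## 6. Groups in which almost all elements have the same fourth power.

**Theorem 6.1.** *For every $t\ge1$, there is a $2$-group $Q$ with a central involution $z$ and a normal subgroup $Q_0$ of index $2^t$ such that $g^4=1$ for $g\in Q_0$ and $g^4=z$ for $g\in Q\setminus Q_0$.*

*Proof.* Let $V=\mathbb F_2^t$. For $0\ne v\in V$, let $i(v)$ be the first index $i$ with $v_i=1$. Define a graph on $\{1,\dots,t\}\times V$ by joining $(i,u)$ to $(i,u+v)$ whenever $v\ne0$ and $i(v)=i$. We call $\{i\}\times V$ the $i$-th *layer*.

Let $E$ be generated by a central involution $z$ and involutions $e_a$, one for each vertex $a$. The defining relations are $[e_a,e_b]=z$ for adjacent $a,b$, and $[e_a,e_b]=1$ otherwise. This is the central extension of an elementary abelian group by $\langle z\rangle$ given by the bilinear cocycle $\sum x_ay_b$, summed over the edges $\{a,b\}$ with $a>b$ in some ordering of the vertices. In particular, $z\ne1$.

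Modulo $\langle z\rangle$, each $y\in E$ is the product of the $e_a$ over a unique set $A(y)$ of vertices. We have $y^2=z^m$, where $m$ is the number of edges inside $A(y)$.

The group $V$ acts on the graph by translating the second coordinate, and hence it acts on $E$. Let $a_i(y)$ be the number of vertices of $A(y)$ in the $i$-th layer, and put
$$Q=\{\,yv\in E\rtimes V:\ a_i(y)\equiv v_i\pmod2\ \text{ for all }i\,\}.$$
This is the kernel of a homomorphism to $\mathbb F_2^t$. It contains $z$ and maps onto $V$. Put $Q_0=Q\cap E$. Clearly $g^4=1$ for $g\in Q_0$.

Let $g=yv\in Q$ with $v\ne0$. Then $g^2=yy^v\in E$, and $B=A(g^2)$ is the symmetric difference of $A(y)$ and its translate by $v$. Translation by $v$ permutes the edges inside $B$. Their number therefore has the same parity as the number of those that it fixes.

The fixed edges are the pairs $\{(i,u),(i,u+v)\}$ with $i=i(v)$ that contain exactly one vertex of $A(y)$. Their number is congruent to $a_i(y)\equiv v_i=1$ modulo $2$. Hence $g^4=z$. ∎

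**Remark 6.2.** Let $t=s+2$, and let $N=(1-z)(\mathbb Z/2^s\mathbb Z)Q$, a module on which $z$ acts by inversion. As in [15], form $G=N\rtimes Q$. The elements outside $NQ_0$ have order $8$, and the others have order at most $2^{s+2}$. Thus $o(G)\le9$, while $o(N)\ge2^{s-1}$. So $o(N)$ is not bounded by any function of $o(G)$ for abelian normal subgroups $N$ of $2$-groups $G$. In particular, [15, Question 1.5] has a negative answer for $p=2$.

## 7. Proofs of the main results.

We shall use the following standard fact [13, Theorem 15.16].

(F) *Let a Frobenius group with kernel $K$ and complement $C$ act on a vector space $V$ whose characteristic does not divide $|K|$. Then $[V,K]$ is a free $C$-module.*

*Proof of Theorem A.* The listed groups satisfy $o(G)\le c_0$. Suppose that $G$ is a non-solvable group of least order with $o(G)\le c_0$ that is not on the list.

If $V$ is a non-abelian minimal normal subgroup of $G$, then $V$ is simple by Lemma 3.2(2). By Theorem 4.5, applied to $G/C_G(V)$, the group $V$ is $A_5$, $A_6$ or $L_2(7)$, and $C_G(V)\ne1$. So in all cases we can choose a minimal normal subgroup $V$ such that $H=G/V$ is non-solvable. Since $o(H)<o(G)$, the group $H$ is $A_6$, $S_5$ or some $W_n$.

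For $h\in H$, let $\Gamma(h)\ge0$ be the average order of the corresponding coset of $V$, minus $|h|$. The mean of $\Gamma$ over $H$ is $o(G)-o(H)\le c_0-o(H)$. Therefore:

$(*)$ *The mean of $\Gamma$ is less than $0.74$, and it is less than $0.35$ unless $H\simeq A_5$.*

The elements of order $5$ form at least $\frac15$ of $H$, and they form $\frac25$ of $A_5$. By $(*)$, they cannot all satisfy $\Gamma(h)\ge\frac52$.

Suppose that $V$ is non-abelian. Since $\operatorname{Out}(V)$ is a $2$-group, each $h$ of order $5$ is represented by an element $y\in C_G(V)$ of order $5$. For more than half of the $v\in V$, we have $|v|\notin\{1,5\}$ and hence $|yv|\ge10$. Thus $\Gamma(h)\ge\frac52$, a contradiction.

So $V$ is an elementary abelian $p$-group. For $h\in H$ of order $m$, let $\nu(h)$ be the size of the image of $1+h+\dots+h^{m-1}$ on $V$. The $m$-th powers of the elements in the coset of $h$ are uniformly distributed over a translate of this image. Hence
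$$\Gamma(h)\ge m(p-1)\Big(1-\frac1{\nu(h)}\Big).\tag{$**$}$$
If $p\nmid m$, then $\nu(h)=|C_V(h)|$.

The subgroups of order $5$ in $H$ are conjugate, so $(**)$ shows that $\nu(h)=1$ whenever $|h|=5$. It follows that $O_2(H)$ acts trivially on $V$. For $p=2$ this is automatic, and for odd $p$ it follows from (F), applied to $O_2(H)\langle h\rangle$. Thus $V$ is an irreducible module for $\bar H=H/O_2(H)$, which is $A_5$, $S_5$ or $A_6$.

Let $a$ be an involution of the derived subgroup $\bar H'$. These involutions are all conjugate, and they lie in four-groups, so $C_V(a)\ne1$. If $p\in\{2,3\}$, then an element of order $5$ acts fixed-point-freely on $V$, and hence $\dim V\ge4$. Since $a$ inverts such an element, (F) shows that $V$ is then a free $\langle a\rangle$-module. In particular, $|C_V(a)|\ge p^2$ for $p\in\{2,3\}$.

Suppose that $p$ is odd. By $(**)$, each $h\in H$ lying over such an involution satisfies $\Gamma(h)\ge\frac{32}9$. These elements form at least $\frac18$ of $H$, and $\frac14$ of $A_5$. This contradicts $(*)$. Hence $p=2$.

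Suppose that $H\simeq A_6$. The $45$ involutions satisfy $\Gamma\ge\frac32$. The Sylow $3$-subgroups are non-cyclic, so one class of $40$ elements of order $3$ has non-trivial fixed points on $V$. These elements also satisfy $\Gamma\ge\frac32$. The mean of $\Gamma$ is therefore at least $\frac{17}{48}>0.35$, a contradiction.

So $\bar H$ is $A_5$ or $S_5\simeq\Sigma L_2(4)$. Each of these groups has two non-trivial irreducible modules over $\mathbb F_2$, namely $U$ and the $4$-dimensional deleted permutation module. On the latter, an element of order $3$ fixes $4$ vectors, so it satisfies $\Gamma\ge\frac94$. Such elements form $\frac13$ of $W_n$ and $\frac16$ of $S_5$, which contradicts $(*)$. Hence $V\simeq U$.

Suppose that $H\simeq S_5$, and let $h\in H$ have order $4$. The image of $(1+h)^2=1+h^2$ is an $\mathbb F_4$-line. The element $h$ acts non-trivially on this line, because it is semilinear but not linear. Hence $1+h+h^2+h^3=(1+h)^3\ne0$, and $\Gamma(h)\ge2$. These elements form $\frac14$ of $S_5$, again contradicting $(*)$.

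Therefore $H\simeq W_n$, and the elements of orders $3$ and $5$ act fixed-point-freely on $O_2(G)$. By Proposition 2.2, $O_2(G)\simeq U^{n+1}$. By the Frattini argument, the normalizer of a Sylow $3$-subgroup of $G$ is isomorphic to $S_3$. So every involution of $G/O_2(G)$ lifts to an involution.

Lift the generators of
$$A_5=\langle a,b\mid a^2=b^3=(ab)^5=1\rangle$$
so that the lift of $a$ is an involution. The other two relations then hold automatically, because of the fixed-point-free action. Thus $G$ splits over $O_2(G)$ and $G\simeq W_{n+1}$. This final contradiction proves Theorem A. ∎

*Proof of Theorem B.* (1) Some quotient of $G$ has a minimal normal subgroup isomorphic to $S^n$. Apply Proposition 2.1(1), Lemma 3.2(2) and Theorem 5.3.

(2) Let $\delta$ be as in Theorem 5.4. We use induction on $|G|$. By Proposition 2.1, we may assume that $\lambda(G)\ge2$ and that every proper quotient of $G$ has smaller non-solvable length.

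The groups of non-solvable length at most a given integer form a formation. Hence $G$ has a unique minimal normal subgroup $N$. It is non-abelian, say $N\simeq S^n$, and $C_G(N)=1$. Let $K$ be the kernel of the action of $G$ on the simple factors of $N$. Then $K/N$ embeds in $\operatorname{Out}(S)^n$ and so is solvable. Therefore $\lambda(G/K)\ge\lambda(G)-1$.

Let $r$ be the prime given by Theorem 5.4 for $S$, and let $g\in G$. The order $|gK|$ is the least common multiple of the cycle lengths of $g$ on the simple factors. Choose a cycle whose length $t$ has the same $r$-part as $|gK|$.

For $x\in gN$, the order $|x|$ is a multiple of $|gK|$. By Lemma 3.2(1) and Theorem 5.4, it is also a multiple of $rt$ with probability at least $\delta$. In that event $|x|\ge2|gK|$. Hence $o(gN)\ge(1+\delta)|gK|$. Averaging over $g$ gives
$$o(G)\ge(1+\delta)\,o(G/K),$$
and the induction hypothesis completes the proof. ∎

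*Proof of Theorem C.* (1) Let $S=L_2(2^f)$ and $A=\operatorname{Aut}(S)$. Then $A/S$ is cyclic of order $f$, so there is an epimorphism $A\to C_2$. An element of $A$ outside its kernel generates $A/S$. By Proposition 2.4, with $q_0=2$, the order of such an element divides $6f$.

Choose $t$ with $2^t\ge4|A|$. Let $Q$ be as in Theorem 6.1, and put $P=Q/\langle z\rangle$. The regular action of $Q$ embeds it in the regular wreath product $C_2\wr P$. Under this embedding, $z$ is the element of the base group with all coordinates non-trivial. Let $G$ be the full preimage of $Q$ under the natural map $A\wr P\to C_2\wr P$. Then $S$ is a composition factor of $G$.

For every $x\in G$, the element $x^4$ lies in the base group, so $|x|\le4|A|$. If the image of $x$ lies outside $Q_0$, then $x^4$ maps to $z$. Each coordinate of $x^4$ then has order dividing $6f$, and so $|x|\le24f$. Consequently,
$$o(G)\le24f+2^{-t}\cdot4|A|\le24f+1.$$
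Since $|S|=2^f(4^f-1)$, this is less than $9\log_2|S|$.

(2) The $n$-fold iterated wreath product of $A_5$ has non-solvable length $n$ and exponent dividing $30^n$. ∎

*Proof of Corollary D.* If $G$ is not $p$-solvable, then $p$ divides the order of a non-abelian composition factor. So the first statement follows from Theorem B(1). The cases $p=5$ and $p=7$ follow from Proposition 2.1(2) and Theorem A.

Let $f=2^a$ with $a\ge2$. The prime divisors of $2^f+1$ are congruent to $1$ modulo $f$. Write
$$2^f+1=\prod_{i=1}^s(1+k_if)$$
as a product of primes. Then $f^s\le2^f$, so $s\le f/a$. Reduction modulo $f^2$ shows that $f$ divides $\sum k_i$. Hence some prime divisor $p$ of $2^f+1$ exceeds $af$.

The group $G$ of Theorem C(1) is not $p$-solvable, and $o(G)\le24f+1$. On the other hand, the elements of order $(p+1)/2$ in $L_2(p)$ give
$$o(L_2(p))\ge\tfrac12\varphi\Big(\frac{p+1}2\Big)\gg\frac p{\log\log p}\gg\frac{af}{\log a}.$$
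Therefore $o(G)<o(L_2(p))$ for all large $a$, and the primes $p$ obtained in this way tend to infinity. ∎
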